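\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hh}{\tfrac12}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{The higher moments of $S_n(t)$ up to the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n(t)$, $n\ge1$, be the iterated integrals of the argument $S(t)$ of the Riemann zeta-function. Under the Riemann Hypothesis, Chirre and Quesada-Herrera found the second-order term of the second moment of $S_n(t)$. Under the same hypothesis we find this term for every moment, and for the mean of $\Phi(S_n(t))$ for a large class of smooth functions $\Phi$. It is given by a weighted pair correlation of the zeros. If the correlations of up to four zeros follow the GUE law, with no rate of convergence, it equals an explicit multiple of the mean of $\Phi''$. For $S_1(t)$ we prove an unconditional formula, in which Selberg's error term $O(T/\log T)$ is replaced by a sum over the zeros off the critical line and an error $O(T/\log^2T)$. Finally, we show that the predicted two-term formulas for the second moments are equivalent to the Riemann Hypothesis together with Montgomery's pair correlation conjecture.
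\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, listed with multiplicity, and let $N(t)$ count those with $0<\gamma\le t$. Away from the ordinates we have
\begin{equation}\label{RvM}
N(t)=\frac{\theta(t)}{\pi}+1+S(t),
\end{equation}
where $\theta$ is the Riemann--Siegel theta function and $\pi S(t)=\arg\zeta(\hh+it)$, with the usual branch. Starting from $S_0=S$, one defines
\[
S_n(t)=\int_0^tS_{n-1}(\tau)\d\tau+\delta_n\qquad(n\ge1),
\]
where
\[
\delta_{2k-1}=\frac{(-1)^{k-1}}{\pi(2k-2)!}\int_{1/2}^\infty(\sigma-\hh)^{2k-2}\log|\zeta(\sigma)|\d\sigma,
\qquad \delta_{2k}=\frac{(-1)^{k-1}}{4^k(2k)!}.
\]
With these constants, the Riemann Hypothesis (RH) gives
\begin{equation}\label{Sn}
S_n(t)=\frac1\pi\im\bigg\{\frac{i^n}{(n-1)!}\int_{1/2}^\infty(\sigma-\hh)^{n-1}\log\zeta(\sigma+it)\d\sigma\bigg\};
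\end{equation}
see \cite{F} and \cite[Lemma 2]{CC}. For $n=1$ this formula is unconditional, and so are the bounds $S(t),S_1(t)\ll\log t$. Littlewood \cite{L} showed that RH implies
\begin{equation}\label{Little}
S_n(t)=o(\log t)\qquad(n\ge0).
\end{equation}

The values of $S_n(t)$ are modelled by a random Euler product, studied for instance in \cite{EIM}. Let $X(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle. Extend $X$ multiplicatively to the positive rationals, and put
\[
X_n=\frac1\pi\im\bigg\{i^n\sum_{m\ge2}\frac{\Lambda(m)X(m)}{\sqrt m\,(\log m)^{n+1}}\bigg\}.
\]
For $n\ge1$ the series converges in mean square, and $X_n$ has moments of all orders. The model contains no information on the spacing of the zeros. This paper determines the first term by which $S_n(t)$ departs from it.

\subsection{The higher moments of $S_n(t)$}
In 1946 Selberg \cite{S} evaluated the even moments of $S_1(t)$ on $[0,T]$ unconditionally, with an error $O(T/\log T)$. Under RH, Fujii obtained the same precision for the second moment of $S_n(t)$, $n\ge2$; see the account in \cite[\S1.2]{CQ}. Further terms involve Montgomery's function
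\[
F(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}\cos\big(\alpha(\gamma-\gamma')\log T\big)\,w(\gamma-\gamma'),\qquad w(x)=\frac4{4+x^2}.
\]
Under RH it satisfies
\begin{equation}\label{Mont}
F(\alpha)=(1+o(1))\,T^{-2\alpha}\log T+\alpha+o(1)
\end{equation}
uniformly for $0\le\alpha\le1$, by \cite{M} and \cite[Lemma 8]{GM}. Goldston \cite{G} expressed the second-order term of the second moment of $S(t)$ through $F$. Chirre and Quesada-Herrera \cite{CQ} did so for $n\ge1$, proving under RH that
\begin{equation}\label{CQ}
\int_0^TS_n(t)^2\d t=T\,\E X_n^2+\frac{T}{2\pi^2(\log T)^{2n}}\bigg[\int_1^\infty\frac{F(\alpha)}{\alpha^{2n+2}}\d\alpha-\frac1{2n}+O\bigg(\sqrt{\frac{\log\log T}{\log T}}\bigg)\bigg].
\end{equation}

Beyond the second moment, pairs of zeros interact with the primes. Fazzari and Gerspach \cite{FG} met this difficulty in the third moment of $\log\zeta(\hh+it)$. They evaluated that moment assuming RH, pair and triple correlation conjectures with error terms, and a new conjecture on pair correlation twisted by prime powers. Twisted correlations with restricted Fourier support are studied further in \cite{Tw}. We know of no second-order term for a higher moment of $S_n(t)$ with $n\geq1$.

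Let $\cC$ be the class of smooth functions $\Phi:\R\to\R$ for which there is an integer $M\ge1$ such that $\Phi^{(j)}(x)\ll_j(1+|x|)^M$ for all $j\ge0$. It contains the polynomials and the functions $\cos\xi x$ and $\sin\xi x$. For fixed $n$ and $\Psi\in\cC$ we define
\[
F_\Psi(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}\Psi(S_n(\gamma))\cos\big(\alpha(\gamma-\gamma')\log T\big)\,w(\gamma-\gamma').
\]

\begin{theorem}\label{thmRH}
Assume the Riemann Hypothesis. Let $n\ge1$ and $\Phi\in\cC$. Then, as $T\to\infty$,
\[
\int_0^T\Phi(S_n(t))\d t=T\,\E\Phi(X_n)+\frac{T}{4\pi^2(\log T)^{2n}}\bigg[\int_1^\infty\frac{F_{\Phi''}(\alpha)}{\alpha^{2n+2}}\d\alpha-\frac{\E\Phi''(X_n)}{2n}+o(1)\bigg],
\]
and the expression in brackets is bounded.
\end{theorem}

For $\Phi(x)=x^2$ this is \eqref{CQ}, with a weaker error term. To evaluate the bracket we use the standard correlation conjectures; see \cite{M,RS}. We say that $\mathrm{GUE}_k$ holds if, for every continuous $f:\R^k\to\R$ of compact support,
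\[
\lim_{T\to\infty}\frac1T\int_0^T\sum_{\gamma_1,\dots,\gamma_k}f\Big(\tfrac{\log T}{2\pi}(\gamma_1-t),\dots,\tfrac{\log T}{2\pi}(\gamma_k-t)\Big)\d t
=\int_{\R^k}f(x)\det\bigg(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\bigg)\d x.
\]
Here $\gamma_1,\dots,\gamma_k$ occupy different places in the list of ordinates. The case $k=1$ follows from \eqref{RvM}, and $\mathrm{GUE}_2$ is Montgomery's pair correlation conjecture. Four zeros turn out to be enough for moments of every order. No error term and no twisted conjecture is needed.

\begin{theorem}\label{thmGUE}
Assume the Riemann Hypothesis and $\mathrm{GUE}_k$ for $k=2,3,4$. Let $n\ge1$ and $\Phi\in\cC$. Then
\[
\int_0^T\Phi(S_n(t))\d t=T\,\E\Phi(X_n)-\frac{\E\Phi''(X_n)+o(1)}{8\pi^2n(2n+1)}\,\frac{T}{(\log T)^{2n}}.
\]
In particular, for every integer $j\ge2$,
\[
\int_0^TS_n(t)^j\d t=T\,\E X_n^j-\frac{j(j-1)\,\E X_n^{j-2}+o(1)}{8\pi^2n(2n+1)}\,\frac{T}{(\log T)^{2n}}.
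\]
\end{theorem}

Thus, at the order $(\log T)^{-2n}$, the zeros lower the variance of $S_n(t)$ and leave all its other cumulants unchanged.

For $n=1$ we can also work without RH. The next theorem shows that any term of size $T/\log T$ in Selberg's formulas comes from zeros off the critical line.

\begin{theorem}\label{thmUnc}
Let $\Phi\in\cC$. Unconditionally,
\[
\int_0^T\Phi(S_1(t))\d t=T\,\E\Phi(X_1)+\sum_{\substack{0<\gamma\le T\\ \beta>1/2}}(\beta-\hh)^2\,\Phi'(S_1(\gamma))+O\bigg(\frac{T}{\log^2T}\bigg).
\]
\end{theorem}

\begin{corollary}\label{corBox}
The following statements are equivalent.
\begin{enumerate}
\item[(I)] For each $\varepsilon>0$, only $o(N(T))$ zeros satisfy $0<\gamma\le T$ and $|\beta-\hh|>\varepsilon/\log T$.
\item[(II)] For each $\Phi\in\cC$ we have $\int_0^T\Phi(S_1(t))\d t=T\,\E\Phi(X_1)+o(T/\log T)$.
\end{enumerate}
\end{corollary}

The linear case $\Phi(x)=x$ of Theorem \ref{thmUnc} follows from the known formulas for $S_2(T)$; see \cite{F,I}. Statement (I) is a density version of the narrow box hypothesis in \cite{GS}.

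Our last result is a converse. In \cite{CQ} the formula
\begin{equation}\label{two}
\int_0^TS_n(t)^2\d t=T\,\E X_n^2-\frac{1+o(1)}{4\pi^2n(2n+1)}\,\frac{T}{(\log T)^{2n}}
\end{equation}
is deduced from RH and the strong, pointwise form of the conjecture on $F$.

\begin{theorem}\label{thmConv}
The Riemann Hypothesis and $\mathrm{GUE}_2$ together imply \eqref{two} for every $n\ge1$. Conversely, suppose that \eqref{two} holds for all $n$ in a set $\mathcal E$ with $\sum_{n\in\mathcal E}1/n=\infty$. Then the Riemann Hypothesis and $\mathrm{GUE}_2$ are both true.
\end{theorem}

The closest earlier equivalence, due to Goldston, Gonek and Montgomery \cite{GGM}, assumes RH and concerns the mean square of $\zeta'/\zeta$. We do not evaluate $F(\alpha)$ for any $\alpha>1$, so the constant in Theorem \ref{thmGUE} remains conjectural under RH alone. We also do not know whether $\mathrm{GUE}_2$ would suffice in that theorem.

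\subsection{Outline of the proof}
In Section 2 we write $S_n$ as a short Dirichlet polynomial plus a remainder of mean size $(\log T)^{-n}$. We use the convolution formula of Selberg and Tsang \cite{Ts}; remainder bounds of this kind appear in \cite{S,I}. We then expand $\Phi$ to second order, both for $S_n$ and for $X_n$. This replaces the squaring of the explicit formula in \cite{G,CQ}.

Section 3 treats the quadratic term, where the question is whether pairs of zeros are independent of the small primes. At frequencies below $1$ this follows from the explicit formula. At higher frequencies we apply van der Corput's inequality: a fixed prime is almost constant over many mean spacings, while $\mathrm{GUE}_4$ makes pairs of zeros decorrelate over such distances.

Section 4 treats the constant and linear terms. Approximation by polynomials of slowly growing degree, in the spirit of \cite{LLR,EIM}, shows that they agree with the model beyond the required precision, except for the contribution of zeros off the line. Section 5 proves Theorem \ref{thmConv} by means of M\"untz's theorem.

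\subsection{Notation}
We write $L=\log T$, $I=[\sqrt T,T]$, and
\[
\av f=\frac1T\int_If(t)\d t,\qquad\|f\|_q=\av{|f|^q}^{1/q},\qquad\widehat g(\alpha)=\int_\R g(y)e^{-i\alpha y}\d y.
\]
For a random variable, $\|Y\|_q=(\E|Y|^q)^{1/q}$. Sums over zeros run over $\gamma>0$ unless otherwise stated, and $b=\beta-\hh$. A \emph{test function} is a continuous $g:\R\to\R$ with $g(y)\ll_A(1+|y|)^{-A}$ for all $A$. For such $g$ we put
\[
Z_g(t)=\sum_\gamma g(L(t-\gamma)).
\]
Implied constants may depend on all fixed parameters and functions. In Sections 2 and 4 we assume that \emph{either RH holds or $n=1$}. Then $S_n(t)\ll\log(t+2)$, so the range $0<t<\sqrt T$ contributes $O(\sqrt T\,L^{O(1)})$ to the integrals and sums in our theorems, and may be ignored.

\section{The representation for the moments of $S_n(t)$}

\subsection{Representation lemma for $S_n(t)$}
Fix a smooth even function $0\le\phi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\hh,\hh]$. For $u\ge2$, the entire function
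\[
K_u(z)=\frac1{2\pi}\int_\R\phi(\xi/u)e^{i\xi z}\d\xi
\]
satisfies $K_u(x+iy)\ll_A ue^{u|y|}(1+u|x|)^{-A}$. Define
\begin{align*}
P_u(t)&=\frac1\pi\im\bigg\{i^n\sum_{m\ge2}\frac{\Lambda(m)\,\phi(\log m/u)}{m^{1/2+it}(\log m)^{n+1}}\bigg\},\\
D_u(t)&=\sum_{\beta>1/2}\kappa_{\rho,u}(t-\gamma),\qquad\text{where}\quad\kappa_{\rho,u}(x)=\int_{-b}^b(b-|y|)K_u(x+iy)\d y.
\end{align*}
Under RH we have $D_u=0$. In convolutions, $S_n$ is understood to be multiplied by a fixed smooth function that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\begin{lemma}\label{lemRep}
Fix $0<\delta\le1$, put $u=\delta L$, and define $h$ by
\begin{equation}\label{defh}
\widehat h(\alpha)=\frac{1-\phi(\alpha/\delta)}{(i\alpha)^{n+1}}.
\end{equation}
Then $h$ is a test function, and for $t\in I$ we have
\begin{align}
(S_n*K_u)(t)&=P_u(t)+D_u(t)+O(T^{-1}),\label{conv}\\
S_n(t)&=P_u(t)+D_u(t)+L^{-n}Z_h(t)+O(T^{-1/2}).\label{rep}
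\end{align}
\end{lemma}

\begin{proof}
Let $\sigma>\hh$. Moving the line of integration to the right, around horizontal cuts ending at the zeros and at the pole, gives (see \cite[Lemma 5]{Ts})
\begin{align*}
\int_\R\log\zeta(\sigma+it+ix)K_u(x)\d x={}&\sum_{m\ge2}\frac{\Lambda(m)\phi(\log m/u)}{m^{\sigma+it}\log m}+2\pi\sum_{\beta>\sigma}\int_0^{\beta-\sigma}K_u(\gamma-t-iy)\d y\\
&-2\pi\int_0^{\max(1-\sigma,0)}K_u(-t-iy)\d y,
\end{align*}
where $\gamma$ takes both signs. We insert this in \eqref{Sn}. The integrals may be interchanged, because
\[
\int_{1/2}^\infty(\sigma-\hh)^{n-1}|\log\zeta(\sigma+i\tau)|\d\sigma\ll\log(|\tau|+2).
\]
The Dirichlet series gives $P_u(t)$. When $n=1$, a zero with $\beta>\hh$ gives
\[
2\operatorname{Re}\int_0^b(b-y)K_u(\gamma-t-iy)\d y=\kappa_{\rho,u}(t-\gamma).
\]
Since $t\ge\sqrt T$, the pole, the negative ordinates and the range $t+x\le2$ contribute $O(T^{-1})$. This proves \eqref{conv}.

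All derivatives of $\widehat h$ are integrable, and $\widehat h(-\alpha)=\overline{\widehat h(\alpha)}$. Hence $h$ is a test function, and its integral is $0$. The $(n+1)$-st distributional derivative of $h_L(t)=L^{-n}h(Lt)$ is the unit mass at $0$ minus $K_u$. Therefore
\[
S_n-S_n*K_u=h_L*S_n^{(n+1)}.
\]
By \eqref{RvM}, $S_n^{(n+1)}$ is the sum of the unit masses at the positive ordinates, minus a smooth function $\omega$ with $\omega'(\tau)\ll(1+|\tau|)^{-1}$. The masses give $L^{-n}Z_h(t)$, while
\[
(h_L*\omega)(t)=\int_\R h_L(x)\big(\omega(t-x)-\omega(t)\big)\d x\ll\frac1t.
\]
This proves \eqref{rep}.
\end{proof}

We have $Z_g\ll\cN$ and $D_{\delta L}\ll\cD_\delta$, where
\[
\cN(t)=\sum_\gamma\frac1{1+L^2(t-\gamma)^2},\qquad\cD_\delta(t)=L\sum_{\beta>1/2}\frac{b^2T^{\delta b}}{1+L^2(t-\gamma)^2}.
\]
Both majorants change by at most a bounded factor when $t$ moves by at most $1/L$.

\begin{lemma}\label{lemMaj}
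For fixed $q\ge1$ and $0<\delta\le1/(16q)$ we have $\|\cN\|_q\ll1$ and $\|\cD_\delta\|_q\ll L^{-1}$.
\end{lemma}

\begin{proof}
Fujii's unconditional bound \cite[\S9.25]{T} gives $\int_0^{2T}|S(t+1/L)-S(t)|^q\d t\ll T$. By \eqref{RvM}, the same bound holds for $\nu(t)=N(t+1/L)-N(t)$. For $t\in I$ we have
\[
\cN(t)\ll1+\sum_{|j|\le L+1}\frac{\nu(t+j/L)}{1+j^2},
\]
so the first assertion follows from Minkowski's inequality. By H\"older's inequality,
\[
\cD_\delta(t)^q\le L^q\,\cN(t)^{q-1/2}\bigg(\sum_{\beta>1/2}\frac{b^{4q}T^{b/8}}{1+L^2(t-\gamma)^2}\bigg)^{1/2}.
\]
Selberg's density theorem \cite{S} states that $O(T^{1-y/4}L)$ zeros satisfy $0<\gamma\le2T$ and $b\ge y$, uniformly for $y\ge0$. Hence the mean of the last sum is
\[
\ll\frac1{TL}\sum_{\gamma\le2T,\ \beta>1/2}b^{4q}T^{b/8}+T^{-1/2}\ll L^{-4q}.
\]
The Cauchy--Schwarz inequality now gives the second assertion.
\end{proof}

A \emph{trigonometric polynomial} will mean a finite sum $B(t)=\sum_rc_rr^{-it}$ over positive rationals $r$. Its random counterpart is $B^*=\sum_rc_rX(r)$. We say that $B$ has \emph{size at most $y$} if $\sum|c_r|\le y$ and every $r$ that occurs is a fraction $k/\ell$ with $k\ell\le y$. Sizes multiply under products, and $P_u$ has size at most $e^u$ when $u$ is large.

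\begin{lemma}\label{lemModel}
\textup{(I)} If $B$ has size at most $T^{1/4}$, then $\av B=\E B^*+O(T^{-1/4})$.

\textup{(II)} Uniformly for $q,u\ge2$, we have $\|P_u^*\|_q\ll\sqrt q$ and $\|X_n-P_u^*\|_q\ll\sqrt q\,u^{-n}$.
\end{lemma}

\begin{proof}
For (I), integrate term by term and use $|\log(k/\ell)|\ge1/(k\ell)$ for $k\ne\ell$.

For (II), group together the powers of each prime $p$. This gives independent variables of mean zero, bounded by numbers $a_p$. By Hoeffding's inequality, the $q$-norm of their sum is $O\big((q\sum a_p^2)^{1/2}\big)$. For $P_u^*$ we may take $a_p\ll p^{-1/2}(\log p)^{-n}$. The series $X_n-P_u^*$ involves only $m>y=e^{u/2}$, so for it we may improve this to $a_p\ll y^{-1/2}u^{-n}$ when $p\le y$. Chebyshev's estimates give $\sum a_p^2\ll1$ and $\sum a_p^2\ll u^{-2n}$, respectively.
\end{proof}

For fixed even $q$ and $0<\delta\le1/(16q)$, the three lemmas give
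\begin{equation}\label{norms}
\|S_n-P_{\delta L}\|_q\ll L^{-n},\qquad\|P_{\delta L}\|_q\ll1.
\end{equation}
In particular $\|S_n\|_q\ll1$ for every fixed $q$. The logarithmic bounds for $S_{n-1}$ and $S_n$ also give
\begin{equation}\label{lip}
1+|S_n(\gamma)|\ll(1+|S_n(t)|)(1+L|t-\gamma|)\qquad(t\in I,\ \gamma>0).
\end{equation}
Averaging over those $t\in I$ with $|t-\gamma|\le1/L$, we obtain
\begin{equation}\label{sample}
\sum_{\gamma\le T}(1+|S_n(\gamma)|)^q\,\cN(\gamma)\ll TL\av{(1+|S_n|)^q\cN^2}+\sqrt T\,L^{O(1)}\ll TL.
\end{equation}

\subsection{Proofs of Theorems \ref{thmRH}, \ref{thmGUE} and \ref{thmUnc}}
Fix $\delta>0$, sufficiently small in terms of $n$ and $\Phi$. Put
\[
P=P_{\delta L},\qquad R=S_n-P,\qquad R^*=X_n-P^*.
\]
Taylor's formula gives
\[
\Phi(S_n)=\Phi(P)+\Phi'(P)R+\hh\Phi''(S_n)R^2+O\big(|R|^3(1+|S_n|+|P|)^M\big),
\]
and likewise for $\Phi(X_n)$. Define
\begin{align*}
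G_n&=\av{\Phi(P)}-\E\Phi(P^*),\\
H_n&=\av{\Phi'(P)R}-\E[\Phi'(P^*)R^*],\\
V_n&=\av{\Phi''(S_n)R^2}-\E[\Phi''(X_n)(R^*)^2].
\end{align*}
By \eqref{norms} and Lemma \ref{lemModel}, we have $V_n\ll L^{-2n}$ and
\begin{equation}\label{master}
\frac1T\int_0^T\Phi(S_n(t))\d t-\E\Phi(X_n)=G_n+H_n+\hh V_n+O(L^{-3n}).
\end{equation}
Under RH, Proposition \ref{propGH} gives $G_n,H_n\ll L^{-3n}$. Theorem \ref{thmRH} then follows from Proposition \ref{propV}, and Theorem \ref{thmGUE} from Proposition \ref{propGUE}. For $n=1$ without RH, Propositions \ref{propGH} and \ref{propOff}, together with $V_1\ll L^{-2}$, give Theorem \ref{thmUnc}. \qed

\section{Asymptotic formula for $V_n$: The sum over the zeros of $\zeta(s)$}

Throughout this section we assume RH and write $\Psi=\Phi''$. By \eqref{rep},
\[
\av{\Psi(S_n)R^2}=L^{-2n}\av{\Psi(S_n)Z_h^2}+O(T^{-1/2}).
\]
On the random side, the prime number theorem gives
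\[
\E(R^*)^2=\frac1{2\pi^2L^{2n+2}}\sum_{m}\frac{\Lambda(m)^2}{m}\Big|\widehat h\Big(\frac{\log m}L\Big)\Big|^2=\frac{1+o(1)}{2\pi^2L^{2n}}\int_0^\infty\alpha|\widehat h(\alpha)|^2\d\alpha.
\]
Approximate $\Psi(X_n)$ in mean square by a function of finitely many $X(p)$. These primes contribute $O(T^{-\delta/4})$ to $R^*$, and the rest of $R^*$ is independent of them. Since $\|R^*\|_4\ll L^{-n}$, it follows that $\E[\Psi(X_n)(R^*)^2]=\E\Psi(X_n)\,\E(R^*)^2+o(L^{-2n})$. Hence
\begin{equation}\label{Vn}
L^{2n}V_n=\av{\Psi(S_n)Z_h^2}-\frac{\E\Psi(X_n)}{2\pi^2}\int_0^\infty\alpha|\widehat h(\alpha)|^2\d\alpha+o(1).
\end{equation}

\subsection{The weighted pair correlation}
The lemmas below hold for every $\Psi\in\cC$. Note that $F_1=F$.

\begin{lemma}\label{lemF}
For every test function $g$ we have
\begin{equation}\label{planch}
\av{\Psi(S_n)Z_g^2}=\frac1{2\pi^2}\int_0^\infty F_\Psi(\alpha)|\widehat g(\alpha)|^2\d\alpha+o(1).
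\end{equation}
Moreover, uniformly for $a\in\R$ and $0<\varepsilon<\hh$,
\begin{equation}\label{mass}
\int_a^{a+1}|F_\Psi(\alpha)|\d\alpha\ll1,\qquad\int_{1-\varepsilon}^1|F_\Psi(\alpha)|\d\alpha\ll\sqrt\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem, the main term in \eqref{planch} equals
\[
\frac1T\int_\R\sum_{\gamma,\gamma'\le T}\Psi(S_n(\gamma))\,w(\gamma-\gamma')\,g(L(t-\gamma))\,g(L(t-\gamma'))\d t.
\]
Restricting $t$ to $I$ and dropping the condition $\gamma,\gamma'\le T$ costs $O(T^{-1/2}L^{O(1)})$. It remains to replace $\Psi(S_n(\gamma))w(\gamma-\gamma')$ by $\Psi(S_n(t))$.

Fix $U\ge1$. If both ordinates lie within $U/L$ of $t$, then $S_n(\gamma)-S_n(t)=o(1)$, by \eqref{Little} applied to $S_{n-1}$, and $w(\gamma-\gamma')=1+o(1)$. For the other pairs we use \eqref{lip} and the rapid decay of $g$. In total the replacement changes the integrand by
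\[
\ll\big(U^{-1}+o(1)\big)(1+|S_n(t)|)^M\cN(t)^2.
\]
The mean of this is $O(U^{-1})+o(1)$. Letting $U\to\infty$ proves \eqref{planch}.

Define $\widetilde F$ like $F_\Psi$, but with the weight $\Psi(S_n(\gamma))\Psi(S_n(\gamma'))$. Since $w(x)=\int_\R e^{ixy-2|y|}\d y$, the functions $F$ and $\widetilde F$ are integrals of squares, and $F_\Psi^2\le F\widetilde F$ by the Cauchy--Schwarz inequality. By \eqref{sample},
\[
\int_{a-1}^{a+1}(1-|\alpha-a|)\widetilde F(\alpha)\d\alpha\ll\frac1{TL}\sum_{\gamma,\gamma'\le T}\frac{|\Psi(S_n(\gamma))\Psi(S_n(\gamma'))|}{1+L^2(\gamma-\gamma')^2}\le\frac1{TL}\sum_{\gamma\le T}\Psi(S_n(\gamma))^2\cN(\gamma)\ll1.
\]
The same bound holds for $F$. Also $F\ll1$ on $[\hh,1]$, by \eqref{Mont}. Both estimates in \eqref{mass} now follow from the Cauchy--Schwarz inequality in $\alpha$.
\end{proof}

We call a test function $g$ \emph{free} if $\av{r^{it}Z_g(t)^2}\to0$ for every fixed positive rational $r\ne1$.

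\begin{lemma}\label{lemFree}
\textup{(I)} If $g$ is free, then $\av{\Psi(S_n)Z_g^2}=\E\Psi(X_n)\av{Z_g^2}+o(1)$.

\textup{(II)} If $\widehat g$ has compact support in $\{0<|\alpha|<1\}$, then $g$ is free.
\end{lemma}

\begin{proof}
(I) Let $u$ be large and fixed. Comparing $P_u$ with $P_{\delta L}$, we get from \eqref{norms} and Lemma \ref{lemModel} that
\[
\limsup_{T\to\infty}\|\Psi(S_n)-\Psi(P_u)\|_2+\|\Psi(X_n)-\Psi(P_u^*)\|_2\ll u^{-n}.
\]
Both $P_u$ and $P_u^*$ are bounded. By Weierstrass's theorem, the same estimate holds with $\Psi(P_u)$ and $\Psi(P_u^*)$ replaced by $B$ and $B^*$, for a trigonometric polynomial $B$ independent of $T$. Since $g$ is free, $\av{BZ_g^2}=\E B^*\av{Z_g^2}+o(1)$. As $\|Z_g\|_4\ll1$, we may let $u\to\infty$.

(II) Suppose that $\widehat g$ is supported in $\varepsilon\le|\alpha|\le1-\varepsilon$. For $t\in I$, the Guinand--Weil explicit formula gives
\[
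Z_g(t)=\Delta(t)+\overline{\Delta(t)}+O(T^{-1/2}),\qquad\Delta(t)=\sum_ma_mm^{it},\qquad a_m=-\frac{\Lambda(m)}{2\pi L\sqrt m}\,\widehat g\Big(\frac{\log m}L\Big).
\]
Here the gamma factor contributes $O(1/t)$ because $\widehat g(0)=0$. Write $r=k/\ell$. Termwise integration shows that $\av{r^{it}\Delta^2}$ and $\av{r^{it}\overline\Delta{}^2}$ are $\ll T^{-1}(\sum|a_m|)^2\ll T^{-\varepsilon}$. The mean value theorem of Montgomery and Vaughan \cite{MV} gives
\[
\av{r^{it}|\Delta|^2}=\sum_{km=\ell m'}a_m\overline{a_{m'}}+o(1).
\]
In this sum $m$ and $m'$ are prime powers of size at least $T^\varepsilon$. For large $T$ they must be powers of one prime dividing $k\ell$, so the sum is $O(T^{-\varepsilon})$.
\end{proof}

\begin{proposition}\label{propV}
Assume the Riemann Hypothesis. Then
\[
V_n=\frac1{2\pi^2L^{2n}}\bigg[\int_1^\infty\frac{F_\Psi(\alpha)}{\alpha^{2n+2}}\d\alpha-\frac{\E\Psi(X_n)}{2n}+o(1)\bigg].
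\]
\end{proposition}

\begin{proof}
Let $0\le\psi\le1$ be smooth and even, compactly supported in $(-1,1)$, and equal to $1$ on $[0,1-\varepsilon]$. The test function $g$ with $\widehat g=\psi\widehat h$ is free. Lemma \ref{lemFree} and \eqref{planch} give
\[
\int_0^1\big(F_\Psi(\alpha)-\E\Psi(X_n)F(\alpha)\big)\psi(\alpha)^2|\widehat h(\alpha)|^2\d\alpha=o(1).
\]
By \eqref{mass}, removing $\psi^2$ costs $O(\sqrt\varepsilon)$. We let $\varepsilon\to0$ and apply \eqref{Mont}, recalling that $\widehat h$ vanishes near $0$. This gives
\[
\int_0^1F_\Psi(\alpha)|\widehat h(\alpha)|^2\d\alpha=\E\Psi(X_n)\int_0^1\alpha|\widehat h(\alpha)|^2\d\alpha+o(1).
\]
Now insert \eqref{planch}, with $g=h$, in \eqref{Vn}. The integrals over $[0,1]$ cancel. For $\alpha\ge1$ we have $|\widehat h(\alpha)|^2=\alpha^{-2n-2}$, and the result follows.
\end{proof}

\subsection{Independence from the small primes}

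\begin{proposition}\label{propGUE}
Assume the Riemann Hypothesis and $\mathrm{GUE}_k$ for $k=2,3,4$. Then every test function is free, and
\begin{equation}\label{VGUE}
V_n=-\frac{\E\Psi(X_n)+o(1)}{4\pi^2n(2n+1)L^{2n}}.
\end{equation}
When $\Psi$ is constant, \eqref{VGUE} requires only the Riemann Hypothesis and $\mathrm{GUE}_2$.
\end{proposition}

\begin{proof}
Given a test function $g$ and $\varepsilon>0$, there is a compactly supported test function $g_0$ with $|Z_g-Z_{g_0}|\le\varepsilon\cN$. By Lemma \ref{lemMaj}, it is therefore enough to prove that compactly supported $g$ are free.

Let $\mu=\lim\av{Z_g^2}$ and $Y=Z_g^2-\mu$. Sorting the zeros according to which of them coincide, we see from $\mathrm{GUE}_k$, $k\le4$, that
\[
c(j-j')=\lim_{T\to\infty}\av{Y(t+j/L)\,Y(t+j'/L)}
\]
exists for fixed integers $j,j'$ and depends only on $j-j'$. When $|j-j'|$ is large, no zero contributes to both $Z_g(t+j/L)^2$ and $Z_g(t+j'/L)^2$. Each determinant in the limit of the mean of their product then has two diagonal blocks, and its other entries are $O(|j-j'|^{-1})$. The diagonal blocks give $\mu^2$. Hence $c(j)\to0$ as $|j|\to\infty$.

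Fix $r\ne1$ and $J\ge1$. Since $r^{ij/L}\to1$ for $j\le J$, translation gives
\[
\av{r^{it}Y(t)}=\Big\langle r^{it}\,\frac1J\sum_{j=1}^JY(t+j/L)\Big\rangle+o(1).
\]
By the Cauchy--Schwarz inequality,
\[
\limsup_{T\to\infty}|\av{r^{it}Y}|^2\le\frac1{J^2}\sum_{j,j'=1}^Jc(j-j').
\]
The right side tends to $0$ as $J\to\infty$. Since also $\av{r^{it}}\to0$, the function $g$ is free.

By $\mathrm{GUE}_2$, the same truncation and Plancherel's theorem, every test function satisfies
\[
\lim_{T\to\infty}\av{Z_g^2}=\frac{\widehat g(0)^2}{4\pi^2}+\frac1{2\pi^2}\int_0^\infty\min(\alpha,1)|\widehat g(\alpha)|^2\d\alpha.
\]
Take $g=h$ and apply Lemma \ref{lemFree}(I); this last step is not needed when $\Psi$ is constant. Then \eqref{Vn} becomes
\[
L^{2n}V_n=\frac{\E\Psi(X_n)}{2\pi^2}\int_1^\infty\frac{1-\alpha}{\alpha^{2n+2}}\d\alpha+o(1),
\]
which is \eqref{VGUE}.
\end{proof}

\section{Asymptotic formulas for $G_n$ and $H_n$: The sum over the prime numbers}

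\subsection{The terms $G_n$ and $H_n$}
The Cauchy--Schwarz inequality gives only $H_n\ll L^{-n}$. To do better, we approximate $\Phi'(P)$ by a short trigonometric polynomial.

\begin{lemma}\label{lemApp}
Let $\Psi\in\cC$, let $A\ge1$ be an integer, and let $\eta>0$. If $\delta>0$ is fixed and small enough, then for large $T$ there is a trigonometric polynomial $B$ of size at most $T^\eta$ such that
\[
\|\Psi(P)-B\|_2+\|\Psi(P^*)-B^*\|_2\ll L^{-A}.
\]
\end{lemma}

\begin{proof}
Put $Q=P_{\sqrt L}$ and $J=2A$. For small $\delta$, Lemma \ref{lemModel} gives $\|P-Q\|_{4J}\ll L^{-1/2}$ and $\|P\|_{4M}+\|Q\|_{4M}\ll1$. By Taylor's formula,
\[
\Big\|\Psi(P)-\sum_{j<J}\frac{\Psi^{(j)}(Q)}{j!}(P-Q)^j\Big\|_2\ll L^{-A}.
\]

Let $d=\lfloor L^{1/3}\rfloor$ and $y=L^{1/5}$. For any fixed $k$, Jackson's theorem provides a polynomial $p_j$ of degree at most $d$ with $\Psi^{(j)}-p_j\ll y^{M+k}d^{-k}$ on $[-y,y]$. We take $k$ so large that this is $O(L^{-A})$. A polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2|x|)^d$ for $|x|\ge1$, and its coefficients are at most $e^{O(d)}$. Hence, for all real $x$,
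\[
\Psi^{(j)}(x)-p_j(x)\ll L^{-A}+y^M(2|x|/y)^d.
\]
The polynomial $Q^{4d}$ has size at most $e^{4d\sqrt L}=T^{o(1)}$. Lemma \ref{lemModel} therefore gives $\|Q\|_{4d}\ll\sqrt d=o(y)$, and so
\[
\|\Psi^{(j)}(Q)-p_j(Q)\|_4\ll L^{-A}+y^M2^{-d}\ll L^{-A}.
\]
Put $B=\sum_{j<J}p_j(Q)(P-Q)^j/j!$. Its size is at most $T^{J\delta+o(1)}$, and H\"older's inequality gives $\|\Psi(P)-B\|_2\ll L^{-A}$. All these estimates also hold for the starred variables.
\end{proof}

\begin{proposition}\label{propGH}
Let $v=L/32$. Then
\[
G_n\ll L^{-3n},\qquad H_n=\av{\Phi'(P)D_v}+O(L^{-3n}).
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{lemApp} with $A=3n$ and $\eta=1/64$. Applied to $\Phi$, together with Lemma \ref{lemModel}(I), it gives the bound for $G_n$.

Let $B$ be the polynomial that approximates $\Phi'(P)$. Its frequencies satisfy $|\log r|\le v/2$, so $B*K_v=B$. If $B_I$ denotes $B$ on $I$ and $0$ elsewhere, it follows that
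\[
(B_I-B_I*K_v)(t)\ll T^{1/64}\big(1+\operatorname{dist}(t,\partial I)\big)^{-2}.
\]
Since $K_v$ is even, we obtain
\[
\int_IB\,(S_n-S_n*K_v)\d t=\int_\R S_n\,(B_I-B_I*K_v)\d t\ll T^{1/64}L.
\]
By \eqref{conv} and Lemma \ref{lemModel}(I),
\[
\av{BR}=\av{B(P_v-P)}+\av{BD_v}+O(T^{-1/2})=\E[B^*(P_v^*-P^*)]+\av{BD_v}+O(T^{-1/4}).
\]
The series $X_n-P_v^*$ involves only $m>T^{1/64}$, so it is orthogonal to $B^*$. The last expectation therefore equals $\E[B^*R^*]$. Finally, $\|R\|_2$, $\|R^*\|_2$ and $\|D_v\|_2$ are bounded. Hence replacing $B$ and $B^*$ by $\Phi'(P)$ and $\Phi'(P^*)$ costs $O(L^{-3n})$.
\end{proof}

\subsection{The contribution of the zeros off the critical line}

\begin{proposition}\label{propOff}
Let $n=1$ and $v=L/32$. Unconditionally,
\[
\av{\Phi'(P)D_v}=\frac1T\sum_{\gamma\le T,\ \beta>1/2}b^2\,\Phi'(S_1(\gamma))+O(L^{-2}).
\]
\end{proposition}

\begin{proof}
Put $W=\Phi'(P)$. For small $\delta$, both $W$ and $W''$ are $O(T^{1/10})$ on $\R$. The kernel $\kappa_{\rho,v}$ is real and even, its integral is $b^2$, and
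\[
\kappa_{\rho,v}(x)\ll_Ab^2T^{b/32}L\,(1+L|x|)^{-A}.
\]
Consequently
\[
\int_IWD_v\d t=\sum_{\gamma\in I,\ \beta>1/2}\int_\R W(\gamma+x)\kappa_{\rho,v}(x)\d x+O(\sqrt T).
\]
We expand $W$ at $\gamma$ by Taylor's formula with integral remainder. The linear term integrates to zero, so
\[
\int_\R W(\gamma+x)\kappa_{\rho,v}(x)\d x=b^2W(\gamma)+O\bigg(\frac{b^2T^{b/32}}L\int_\R\frac{|W''(t)|}{1+L^2(t-\gamma)^2}\d t\bigg).
\]
These errors add up to $O\big(TL^{-2}\av{|W''|\cD_{1/32}}+\sqrt T\big)$.

The proof of Lemma \ref{lemModel} applies to $P'$ and $P''$, with $a_p\ll p^{-1/2}$ and $a_p\ll p^{-1/2}\log p$ for $p\le T$. It gives $\|P'\|_8\ll\sqrt{\log L}$ and $\|P''\|_4\ll L$. Since $W''=\Phi'''(P)(P')^2+\Phi''(P)P''$, we get $\|W''\|_2\ll L$. By Lemma \ref{lemMaj}, the total error is $O(TL^{-2})$.

It remains to replace $P(\gamma)$ by $S_1(\gamma)$. Put $\mathcal R=L^{-1}(1+\cN)+\cD_\delta$. Suppose that $t,\gamma\in I$ and $|t-\gamma|\le1/L$. Then \eqref{rep} gives $S_1(\gamma)-P(\gamma)\ll\mathcal R(t)$, and by \eqref{lip},
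\[
\Phi'(S_1(\gamma))-W(\gamma)\ll\mathcal R(t)\big(1+|S_1(t)|+\mathcal R(t)\big)^M.
\]
We average over $t$, multiply by $b^2$ and sum over the zeros. The result is
\[
\ll T\av{\cD_\delta\,\mathcal R\,(1+|S_1|+\mathcal R)^M}\ll TL^{-2},
\]
by H\"older's inequality and Lemma \ref{lemMaj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBox}]
Assume (I). We split the zeros with $\beta>\hh$ at $b=\varepsilon/L$ and $b=U/L$, where $U\ge1$ is fixed, and use Selberg's density theorem in the last range. This gives
\[
\sum_{\gamma\le T,\ \beta>1/2}b^4\ll\big(\varepsilon^4+U^4e^{-U/4}+o(1)\big)TL^{-3}.
\]
The sum is therefore $o(TL^{-3})$. By \eqref{sample} and the Cauchy--Schwarz inequality, the sum in Theorem \ref{thmUnc} is $o(T/L)$, which proves (II).

Conversely, (II) for $\Phi(x)=x$ and Theorem \ref{thmUnc} give $\sum_{\gamma\le T,\,\beta>1/2}b^2=o(T/L)$. The zeros are symmetric about the critical line, so this implies (I).
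\end{proof}

\section{Recovering the pair correlation from the second moments}

\begin{proof}[Proof of Theorem \ref{thmConv}]
The first assertion follows from \eqref{master} with $\Phi(x)=x^2$, Proposition \ref{propGH} and the last statement of Proposition \ref{propGUE}.

For the converse, choose $n\in\mathcal E$ with $n\ge3$. By \eqref{two} and the Cauchy--Schwarz inequality, $S_{n+1}(T)\ll T=o(T^{n-1})$. Fujii \cite[Theorem 4]{F} proved that, for each $m\ge3$, the estimate $S_m(T)=o(T^{m-2})$ is equivalent to RH. Hence RH holds. Comparing \eqref{two} with \eqref{CQ}, we find that
\begin{equation}\label{moments}
\lim_{T\to\infty}\int_1^\infty\frac{F(\alpha)-1}{\alpha^{2n+2}}\d\alpha=0\qquad(n\in\mathcal E).
\end{equation}

By \eqref{mass}, the positive measures $F(\alpha)\d\alpha$ on $[1,\infty)$ have uniformly bounded mass on unit intervals. Thus every sequence $T_j\to\infty$ has a subsequence along which they converge vaguely on $[1,\infty)$ to a measure $\lambda$. The same bound shows that integrals of continuous functions of size $O(\alpha^{-2})$ also converge.

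Let $\lambda_0$ be the image of the finite signed measure $\alpha^{-4}(\mathrm d\lambda-\mathrm d\alpha)$ under the map $x=\alpha^{-2}$. It is carried by $(0,1]$, and \eqref{moments} says that
\[
\int x^{n-1}\d\lambda_0(x)=0\qquad(n\in\mathcal E).
\]
By M\"untz's theorem, the functions $x^{n-1}$ with $n\in\mathcal E$ and $n\ge2$ span a dense subspace of $\{f\in C[0,1]:f(0)=0\}$. Hence $\lambda_0=0$, so $\lambda$ is Lebesgue measure for every such subsequence.

Now let $r\in C_c^\infty(\R)$, and put $\widetilde r(\alpha)=\widehat r(2\pi\alpha)$. Combining the above with \eqref{Mont}, we obtain
\begin{align*}
\frac{2\pi}{TL}\sum_{\gamma,\gamma'\le T}r\Big(\frac{L(\gamma-\gamma')}{2\pi}\Big)w(\gamma-\gamma')&=\int_\R F(\alpha)\widetilde r(\alpha)\d\alpha\\
&\longrightarrow\widetilde r(0)+\int_\R\min(|\alpha|,1)\,\widetilde r(\alpha)\d\alpha\\
&=r(0)+\int_\R r(x)\bigg(1-\Big(\frac{\sin\pi x}{\pi x}\Big)^2\bigg)\d x.
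\end{align*}
By \eqref{sample}, we may remove $w$ and extend this limit to continuous $r$ of compact support. The term $r(0)$ is the contribution of the diagonal. Taking $r(x)=\int_\R f(y+x,y)\d y$ gives $\mathrm{GUE}_2$.
\end{proof}

The same argument shows, under RH alone, that the exponent $2n$ in Theorem \ref{thmRH} is best possible for almost all $n$. Suppose that the bracket in \eqref{CQ} tended to zero for every $n$ in a set with $\sum1/n=\infty$. Then every limit measure would be $\alpha\d\alpha$, which contradicts \eqref{mass}.

\end{document}
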